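\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Counting the Bad Budgets of $k$-means++}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rozho\v{n} proved that on every dataset, and for more than half of the budgets
$k\in\{K,\ldots,2K-1\}$, the $k$-means++ algorithm is an $O(1)$-approximation
with probability at least $1/2$. We give a simpler proof. Beyond the classical
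bound on the cost of covered clusters, it uses one application of the
pigeonhole principle and one geometric series. It also gives the explicit
approximation factor $1024$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In $k$-means clustering, a set $S$ of centers serves a finite dataset $X$ in
$\R^d$ at cost
\[
  \phi(X,S)=\sum_{x\in X}\min_{c\in S}\|x-c\|_2^2 .
\]
Let $\OPT^t(X)$ be the least cost achievable with $t$ centers. The $k$-means++
algorithm \cite{AV07} starts from a uniformly random point of $X$ and keeps
adding points of $X$, each drawn with probability proportional to its current
cost. Let $\ALG^t(X)$ be its cost after $t$ draws.

For a budget $k$ fixed in advance, the expectation of $\ALG^k(X)/\OPT^k(X)$ is
$\Theta(\log k)$ in the worst case \cite{AV07}. Rozho\v{n} showed that no single
dataset is this hard for most budgets between $K$ and $2K$. We give a new proof
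of his theorem \cite[Theorem~1]{Roz26}, which we state with an explicit value
in place of his universal constant.

\begin{theorem}\label{thm:main}
Let $X$ be a finite nonempty dataset and let $K\ge1$. More than $K/2$ of the
budgets $t\in\{K,\ldots,2K-1\}$ satisfy
\[
  \Prob\bigl[\ALG^t(X)\le 1024\,\OPT^t(X)\bigr]\ge\frac12 .
\]
\end{theorem}

The proof shows more. For every $N$ and every $C\ge2$, the expected fraction of
budgets $t\le N$ at which the ratio exceeds $C$ is $O((\log C)/C)$; see
\eqref{eq:total}.

\subsection{Related work}

\paragraph{The original proof.}
The argument of \cite{Roz26} selects the good budgets in advance and bounds the
failure probability of each. It first estimates the number of \emph{wasted}
centers, those that fall into an optimal cluster already containing a center
(Lemma~4 there). It then proves a tail bound for oversampling, using a stopping
time, a coupling with fair coins, and an inverse moment of the binomial
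distribution (Lemma~5). Finally, it cuts the budgets into randomly shifted
blocks so that the tail bound is useful for most of them (Lemma~6).

We keep several of its ideas: grouping budgets with comparable optima, using the
first budget of a group as the reference, bounding the probability of waste by
means of $\ALG^i\ge\OPT^i$, and exchanging the sums over steps and groups. Our
new step is to count the bad budgets of a single run. This removes both the
oversampling lemma and the shifted-block lemma. In particular, we never
estimate the cost of an uncovered cluster.

\paragraph{Fixed budgets and oversampling.}
The bound on covered clusters is due to Arthur and Vassilvitskii \cite{AV07},
with the constant improved by Makarychev, Reddy, and Shan \cite{MRS20}.
Charging the algorithm's loss to wasted centers is familiar from Dasgupta's
analysis \cite{Das13}. The bi-criteria guarantee of Aggarwal, Deshpande, and
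Kannan \cite{ADK09} rests on the observation that a sample is likely to be useful
as long as the cost is far above the optimum. The pigeonhole fact that
$q+\Delta$ centers in $q$ clusters include at least $\Delta$ wasted ones is used
in \cite[Section~5.1]{MRS20} and in \cite{KN26}. Sharper bounds for a prescribed
budget were recently obtained in \cite{KN26,Red26}; we do not need them.

\subsection{The argument, in a nutshell}

Consider the budgets whose optimum lies in $[\lambda,2\lambda)$. Let $q$ be the
first of them, and let $\tau$ be the last one at which our run fails to be a
$C$-approximation. Then at most $\tau+1-q$ of these budgets fail. But the first
$\tau+1$ centers lie in only $q$ optimal clusters, so at least $\tau+1-q$ of them
are wasted. Thus each failure can be charged to its own wasted center, drawn
while the cost was still above $C\lambda$.

The covered clusters cost $O(\lambda)$ in expectation. The center drawn after
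step $i$ is therefore charged with probability $O(1/C)$, and also with
probability $O(\lambda/\OPT^i)$. Summing the smaller of the two bounds over the
powers of two $\lambda\le\OPT^i$ gives $O((\log C)/C)$ charges per center.

\section{Preliminaries}\label{sec:preliminaries}

The dataset $X$ may be a multiset, in which case we sample and partition its
elements. It is convenient to let the algorithm run forever. It produces
$c_1,c_2,\ldots$, and we put $S_i=\{c_1,\ldots,c_i\}$. The center $c_1$ is uniform
in $X$. Given $c_1,\ldots,c_i$, the center $c_{i+1}$ equals $x$ with probability
$\phi(\{x\},S_i)/\phi(X,S_i)$; if $\phi(X,S_i)=0$, we set $c_{i+1}=c_1$.

We abbreviate $\ALG^i=\phi(X,S_i)$ and $\OPT^i=\OPT^i(X)$. Both sequences are
nonincreasing, and $\ALG^i\ge\OPT^i$ in every run. Moreover,
\begin{equation}\label{eq:zero}
  \OPT^t=0\quad\Longrightarrow\quad\ALG^t=0,
\end{equation}
because $X$ then occupies at most $t$ locations, and the algorithm picks a new
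location whenever its cost is positive. In this case we read the approximation
ratio as $1$.

The only result we quote is the following standard one, which is also the
starting point of \cite{Roz26}.

\begin{lemma}[{\cite[Lemma~3.1]{AV07}, \cite[Lemma~4.1]{MRS20}}]
\label{lem:one-cluster}
Let $P$ be a nonempty subset of $X$.
\begin{enumerate}[label=(\roman*)]
\item A uniformly random $c\in P$ satisfies $\E[\phi(P,\{c\})]=2\OPT^1(P)$.
\item Let $S$ be a finite nonempty set of centers with $\phi(P,S)>0$. If $c$
equals $x\in P$ with probability $\phi(\{x\},S)/\phi(P,S)$, then
$\E[\phi(P,S\cup\{c\})]\le5\OPT^1(P)$.
\end{enumerate}
\end{lemma}

We use it through its usual consequence for covered clusters
\cite[Section~4]{MRS20}, whose proof we recall.

\begin{lemma}[Covered cost]\label{lem:covered}
Fix a partition $\cP$ of $X$ into clusters, and let $W_i$ be the union of the
clusters that contain one of $c_1,\ldots,c_i$. Then
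$\E[\phi(W_i,S_i)]\le5\sum_{P\in\cP}\OPT^1(P)$.
\end{lemma}

\begin{proof}
Fix $P\in\cP$, and let $F_s$ be the event that $c_s$ is the first center in $P$.
Conditioned on $F_s$ and on $c_1,\ldots,c_{s-1}$, the center $c_s$ has one of the
two distributions in Lemma~\ref{lem:one-cluster}. Hence, for $s\le i$,
\[
  \E[\phi(P,S_i)\one_{F_s}]\le\E[\phi(P,S_s)\one_{F_s}]
  \le5\OPT^1(P)\,\Prob[F_s].
\]
Sum over the disjoint events $F_1,\ldots,F_i$, and then over $P$.
\end{proof}

\section{Analysis}\label{sec:analysis}

Fix integers $N\ge1$ and $m\ge0$, and put $C=2^m$. In a given run, call a budget
$t\le N$ \emph{bad} if $\ALG^t>C\OPT^t$.

\subsection{Charging bad budgets to wasted centers}

A \emph{scale} is a number $\lambda=2^j$ with $j\in\mathbb Z$. For each scale,
let $q_\lambda$ be the least $q\ge1$ with $\OPT^q<2\lambda$, and fix an optimal
clustering $\cP_\lambda$ of $X$ with $q_\lambda$ clusters. These choices do not
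depend on the run. A center is \emph{$\lambda$-wasted} if its cluster in
$\cP_\lambda$ contains an earlier center. For $1\le i\le N$, call the pair
$(i,\lambda)$ a \emph{charge} if
\[
  \OPT^i\ge\lambda,\qquad \ALG^i>C\lambda,\qquad\text{and}\qquad
  c_{i+1}\text{ is $\lambda$-wasted}.
\]

\begin{lemma}\label{lem:pigeonhole}
Every run has at least as many charges as bad budgets.
\end{lemma}

\begin{proof}
By \eqref{eq:zero}, each bad budget $t$ has a unique scale $\lambda$ with
$\lambda\le\OPT^t<2\lambda$. Fix a scale $\lambda$ that has a bad budget, and let
$\tau$ be its largest one. All bad budgets of this scale lie in
$\{q_\lambda,\ldots,\tau\}$, so there are at most $\tau+1-q_\lambda$ of them.

Only the first center in each cluster of $\cP_\lambda$ is not $\lambda$-wasted.
Hence at least $\tau+1-q_\lambda$ of $c_1,\ldots,c_{\tau+1}$ are
$\lambda$-wasted. Each of these is $c_{i+1}$ for some $1\le i\le\tau$, and
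$(i,\lambda)$ is a charge because
\[
  \OPT^i\ge\OPT^\tau\ge\lambda
  \qquad\text{and}\qquad
  \ALG^i\ge\ALG^\tau>C\OPT^\tau\ge C\lambda .
\]
Summing over the scales proves the lemma.
\end{proof}

\subsection{Counting the charges}

\begin{lemma}\label{lem:charges}
For each $i\le N$, the expected number of scales $\lambda$ for which
$(i,\lambda)$ is a charge is at most $10(m+2)/2^m$.
\end{lemma}

\begin{proof}
Only scales $\lambda\le\OPT^i$ matter, so we may assume $\OPT^i>0$. Fix such a
scale, and let $W_i$ be as in Lemma~\ref{lem:covered} for the partition
$\cP_\lambda$, so that $\E[\phi(W_i,S_i)]\le10\lambda$. The centers
$c_1,\ldots,c_i$ determine $\ALG^i$, and given them, $c_{i+1}$ is
$\lambda$-wasted with probability $\phi(W_i,S_i)/\ALG^i$. Since
$\ALG^i\ge\OPT^i$,
\[
  \Prob[(i,\lambda)\text{ is a charge}]
  =\E\left[\one_{\{\ALG^i>C\lambda\}}\frac{\phi(W_i,S_i)}{\ALG^i}\right]
  \le\frac{10\lambda}{\max\{C\lambda,\OPT^i\}} .
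\]
List the scales not exceeding $\OPT^i$ as $\lambda_0>\lambda_1>\cdots$. Then
$\lambda_s/\OPT^i\le2^{-s}$, so these probabilities add up to at most
\[
  10\sum_{s\ge0}\min\{2^{-m},2^{-s}\}=\frac{10(m+2)}{2^m}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:pigeonhole} and~\ref{lem:charges} bound the expected number of
bad budgets:
\begin{equation}\label{eq:total}
  \sum_{t=1}^{N}\Prob\bigl[\ALG^t>2^m\OPT^t\bigr]\le\frac{10(m+2)}{2^m}\,N .
\end{equation}
For $m=10$ and $N=2K-1$, the right-hand side is
$\frac{120}{1024}(2K-1)<K/4$. Hence fewer than $K/2$ terms on the left exceed
$1/2$, and more than $K/2$ of the $K$ budgets in $\{K,\ldots,2K-1\}$ have
$\Prob[\ALG^t>1024\OPT^t]\le1/2$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{Other parameters and distributions.}
The extensions noted in \cite{Roz26} can be read off from \eqref{eq:total}. For
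$\varepsilon,\delta\in(0,1)$, take the least $m$ with
$20(m+2)/2^m\le\varepsilon\delta$. Then all but at most $\varepsilon K$ budgets
below $2K$ achieve the ratio
$2^m=O\bigl(\frac1{\varepsilon\delta}\log\frac2{\varepsilon\delta}\bigr)$ with
probability at least $1-\delta$. Also, a distribution on $\{1,2,\ldots\}$ with
nonincreasing probabilities, such as a geometric one, is a mixture of uniform
distributions on sets $\{1,\ldots,N\}$. A budget drawn from it, independently of
the run, has ratio above $2^m$ with probability at most $10(m+2)/2^m$.

\paragraph{Moments of the ratio.}
Let $k$ be uniform in $\{K,\ldots,2K-1\}$ and independent of the run. By
\eqref{eq:total}, for every $0<p<1$,
\[
  \E\left[\left(\frac{\ALG^k}{\OPT^k}\right)^{p}\right]
  \le1+\sum_{m\ge0}2^{(m+1)p}\,\frac{20(m+2)}{2^m}=O_p(1).
\]
Rozho\v{n} asks whether such a bound holds for $p=1$. The series diverges there,
and our argument does not settle that question.

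\begingroup
\small
\begin{thebibliography}{MRS20}

\bibitem[ADK09]{ADK09}
Ankit Aggarwal, Amit Deshpande, and Ravi Kannan.
\newblock Adaptive sampling for $k$-means clustering.
\newblock In {\em APPROX-RANDOM 2009}, volume 5687 of {\em Lecture Notes in
  Computer Science}, pages 15--28. Springer, 2009.

\bibitem[AV07]{AV07}
David Arthur and Sergei Vassilvitskii.
\newblock $k$-means++: The advantages of careful seeding.
\newblock In {\em Proceedings of the 18th Annual ACM-SIAM Symposium on Discrete
  Algorithms}, pages 1027--1035. SIAM, 2007.

\bibitem[Das13]{Das13}
Sanjoy Dasgupta.
\newblock Algorithms for $k$-means clustering.
\newblock Lecture notes for CSE 291, University of California, San Diego, 2013.

\bibitem[KN26]{KN26}
Haim Kaplan and David Naori.
\newblock Tight bounds for $k$-median++ and improved bounds for $k$-means++.
\newblock arXiv:2611.18544, 2026.

\bibitem[MRS20]{MRS20}
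Konstantin Makarychev, Aravind Reddy, and Liren Shan.
\newblock Improved guarantees for $k$-means++ and $k$-means++ parallel.
\newblock In {\em Advances in Neural Information Processing Systems 33}, 2020.
\newblock Numbering as in arXiv:2010.14487.

\bibitem[Red26]{Red26}
Aravind Reddy.
\newblock The exact approximation ratio of $k$-means++.
\newblock arXiv:2611.14573, 2026.

\bibitem[Roz26]{Roz26}
V\'aclav Rozho\v{n}.
\newblock Randomizing the number of centers in $k$-means++.
\newblock arXiv:2607.26202, 2026.

\end{thebibliography}
\endgroup

\end{document}
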